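# The Exact Average-Case Threshold of Multichannel Sparse Recovery by Convex Relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider recovery of a random jointly $k$-sparse signal with $L$ channels by $\ell_{2,1}$-minimization, when the same $n\times N$ matrix measures every channel. Eldar and Rauhut bounded the failure probability by $Ne^{-cL}$. When $k$, $n$ and $N$ are proportional, this bound needs about $\log N$ channels. We determine the exact recovery threshold in this regime for every number of channels. It is the same for all unit-norm tight frames of coherence $\mu=o(1/\log^2N)$, and the matrix need not be random. Below the critical sparsity, the failure probability is at most $\exp(-L\mu^{-2/3})$ on almost all supports. Above it, recovery fails with probability tending to one. For one channel, this proves that spikes and sines, equiangular tight frames and random partial Fourier matrices have the phase transition of Gaussian matrices, as has been observed in experiments.

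## I. Introduction

In multichannel sparse recovery, $L$ vectors with a common support of size $k$ are measured by one matrix $A$ of size $n\times N$. The standard convex decoder minimizes the sum of the Euclidean norms of the rows of the unknown matrix. For $L=1$ it is basis pursuit. Additional channels do not help in the worst case, so the natural question is how large $k$ can be for a typical signal.

Eldar and Rauhut [13] showed that, for random coefficients, the failure probability decays exponentially in $L$. Their bound carries a factor $N$, and for a fixed number of channels it reaches sparsity of order $n/\log N$. The same logarithm appears in the single-channel results of Tropp [23] and Candès and Plan [6], and in the block-sparse results of Bajwa, Duarte and Calderbank [2]. Recently, Chen et al. [7] removed it for one channel when $A$ consists of randomly chosen rows of a bounded unitary matrix. They reach $k\le cn$ with an unspecified constant.

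Much more is known for matrices with independent entries. Basis pursuit has a sharp threshold for Gaussian matrices [9], [1], and the same threshold holds for other distributions of the entries [3]. Experiments of Donoho and Tanner [10] and Monajemi et al. [19] indicate that it also governs partial Fourier matrices and many deterministic frames. The closest rigorous results for such matrices concern iterative algorithms run for a fixed number of steps [11], [25], [15] and strongly convex regularized least squares [12]. They describe averages over the coordinates and do not give exact recovery.

In this paper we prove the sharp threshold for exact recovery, for any number of channels and any sufficiently incoherent tight frame. The analysis of [13] uses the least-squares dual certificate. For fixed $L$ and linear sparsity, a positive fraction of its rows are too large. We replace it by a nonlinear certificate, built in two stages.

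The first stage is an iteration of orthogonal approximate message passing type [17], [21], which makes each row unlikely to be too large. Building certificates by message passing is an idea of [3]. The second stage removes the remaining violations by repeated clipping. Such clipping appears in [16]. It is also used in [7], with geometrically decreasing levels and odd Lipschitz residuals, and with a fresh batch of random rows in every round. We show that clipping converges for a fixed matrix, with no fresh randomness.

The paper is organized as follows. Section II describes the problem and the known results. Section III proves a new recovery condition, and Section IV uses it to locate the threshold. Section V treats random supports, and Section VI compares the results on examples. Two longer proofs are given in the appendices.

Throughout, $A_S$ is the submatrix of columns in $S$, $X^S$ is the submatrix of rows in $S$, and $M_{TS}$ has rows in $T$ and columns in $S$. We write $a_\ell$ for a column of $A$, $X^i$ for a row of $X$, and $|\cdot|$ for the Euclidean norm. The spectral norm, Frobenius norm and largest modulus of an entry are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\max}$. Inner products are real, and Lipschitz constants refer to the Frobenius norm. A function defined on rows is applied to a matrix row by row. Constants $c,C>0$ may change from line to line.

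## II. Multichannel Basis Pursuit

### A. Problem Formulation

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and let $A\in\mathbb K^{n\times N}$ have rank $n<N$. The nonzero rows of the signal $X\in\mathbb K^{N\times L}$ form a set $S$ of size $k$. We say that the program

$$\min_{X'}\ \|X'\|_{2,1}=\sum_{i=1}^N|X'^{\,i}|\quad\text{subject to}\quad AX'=AX \tag{1}$$

recovers $X$ if $X$ is its unique minimizer.

Let $U=\operatorname{sgn}(X^S)$ be the matrix with rows $X^i/|X^i|$, $i\in S$. We assume that, given $S$, these rows are independent and uniform on the unit sphere of $\mathbb K^L$. The row norms are arbitrary. This includes all four probability models of [13]. We identify $\mathbb K^L$ with $\mathbb R^d$, where $d=L$ in the real case and $d=2L$ in the complex case.

The program depends on $A$ only through the orthogonal projection $P$ onto the range of $A^*$. We measure incoherence by

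$$\nu=\Big\|P-\frac nN I\Big\|_{\max}.$$

For a unit-norm tight frame of coherence $\mu$ we have $P=\frac nNA^*A$, so $\nu=\frac nN\mu\le\mu$.

### B. Known Recovery Results

The main theorem of Eldar and Rauhut is the following.

**Proposition 2.1** ([13, Theorem 4.4]). *If $A_S$ is injective and $|A_S^\dagger a_\ell|\le\alpha<1$ for all $\ell\notin S$, then (1) fails to recover $X$ with probability at most*

$$N\exp\Big(-\frac d2\big(\alpha^{-2}-\log\alpha^{-2}-1\big)\Big). \tag{2}$$

To describe the Gaussian benchmark, let $z$ be standard normal in $\mathbb R^d$, put $\chi=|z|$, and define

$$\psi_d(\rho)=\rho+\frac1d\min_{\tau\ge0}\Big[\rho\tau^2+(1-\rho)\,\mathbb E(\chi-\tau)_+^2\Big],\qquad \psi_\infty(\rho)=2\rho-\rho^2. \tag{3}$$

The curve $n/N=\psi_1(k/N)$ is the Donoho–Tanner threshold [9], [1]. For $d>1$, the function $\psi_d$ is known from block-sparse recovery with one dense Gaussian matrix acting on all $Nd$ unknowns [22], [8]. That model differs from (1), where the same matrix acts on every channel. We have

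$$\psi_\infty\le\psi_d\le\psi_\infty+1/d. \tag{4}$$

For the lower bound, minimize over $\tau$ inside the expectation. For the upper bound, take $\tau=(1-\rho)\mathbb E\chi$ and use $\operatorname{Var}\chi\le1$.

## III. A Recovery Condition

We first describe all dual certificates. Suppose that $k<n$ and that $A_S$ is injective, which means that $P_{SS}$ is invertible. Let $T$ be the complement of $S$, and set

$$B=P_{TS}P_{SS}^{-1},\qquad \Pi=P_{TT}-P_{TS}P_{SS}^{-1}P_{ST},\qquad Q=I-\Pi,$$

$$\bar q=\frac{N-n}{N-k},\qquad \varepsilon=\|Q-\bar qI\|_{\max}.$$

**Lemma 3.1.** *The matrix $Q$ is an orthogonal projection with $QB=B$. A vector $v$ lies in the range of $A^*$ if and only if $Qv_T=Bv_S$. If the equation*

$$QV=BU \tag{5}$$

*has a solution with $\max_i|V^i|<1$, then (1) recovers $X$. If $X$ is a minimizer of (1), then (5) has a solution with $\max_i|V^i|\le1$.*

*Proof.* The matrix $P-P_SP_{SS}^{-1}P_S^*$ is the orthogonal projection onto the vectors in the range of $P$ that vanish on $S$. Its only nonzero block is $\Pi$. It annihilates $P_S$, so $\Pi B=0$. The vector $P_SP_{SS}^{-1}u$ lies in the range of $P$ and equals $u$ on $S$. The restrictions to $T$ of all such vectors therefore form the set $Bu+\operatorname{range}\Pi=\{x:Qx=Bu\}$.

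By the subgradient criterion, $X$ is a minimizer exactly when some matrix with columns in the range of $A^*$ equals $U$ on $S$ and has rows of norm at most one on $T$. Strict inequalities and injectivity of $A_S$ give uniqueness [13, Theorem 3.1]. ∎

The next theorem shows that an approximate certificate is enough. Each of its rows may be too large with a small *constant* probability, provided that the excess is a regular function of the signal.

Let $G\in\mathbb K^{S\times L}$ have independent rows distributed as $z$, and realize $U$ as $\operatorname{sgn}(G)$. Let $\phi:\mathbb R^d\to\mathbb R^d$ satisfy

$$\mathbb E[\phi(G)\mid U]=U. \tag{6}$$

**Theorem 3.2.** *There is an absolute constant $c_0>0$ with the following property. For $K,b\ge1$ and $\zeta,\gamma\in(0,1)$ there is $\varepsilon_0>0$, depending only on these four numbers, such that the following holds when $(1-\bar q)^{-1}\le b$ and $\varepsilon\le\varepsilon_0$. Suppose that $H$ and $R$ are functions of $G$ such that*

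1. *$Q(H+R)=B\phi(G)$, and $|H^i|\le1-3\zeta$ for all $i$;*
2. *$R$ is odd and $K/\sqrt d$-Lipschitz;*
3. *$\mathbb P(|R^i|>\zeta/4)\le c_0\big(\zeta/(bK)\big)^4$ for all $i$.*

*Then (1) fails to recover $X$ with probability at most $N\exp(-d\varepsilon^{-\gamma})$.*

We use two Gaussian inequalities, valid for $p\ge1$. The first is the concentration bound $\|f-\mathbb Ef\|_{L^p}\le C\sqrt p\operatorname{Lip}(f)$. The second comes from the rotation argument of Maurey and Pisier [20]. Let $G'$ be an independent copy of $G$, and put $G_\theta=G\cos\theta+G'\sin\theta$ and $G'_\theta=-G\sin\theta+G'\cos\theta$. If $F$ is odd and Lipschitz with values in $\mathbb R^d$, then almost surely

$$F(G)=-\frac12\int_0^\pi\nabla F(G_\theta)\,G'_\theta\,d\theta. \tag{7}$$

The pair $(G_\theta,G_\theta')$ has the law of $(G,G')$, and $\|\chi\|_{L^p}\le\sqrt{d+p}$. Hence

$$\|F(G)\|_{L^p}\le\frac\pi2\sqrt{d+p}\ \big\|\,\|\nabla F(G)\|\,\big\|_{L^p}. \tag{8}$$

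*Proof of Theorem 3.2.* Let $\operatorname{cl}_\tau$ be the projection of $\mathbb R^d$ onto the ball of radius $\tau$. The map $x\mapsto x-\operatorname{cl}_\tau(x)$ is odd and 1-Lipschitz. The matrix $M=(Q-\bar qI)/(1-\bar q)$ satisfies

$$QM=Q,\qquad\|M\|\le b,\qquad\|M\|_{\max}\le b\varepsilon.$$

Put $\zeta_t=2^{-t-1}\zeta$ and define

$$R_0=R,\qquad R_{t+1}=M\big(R_t-\operatorname{cl}_{\zeta_t}(R_t)\big).$$

Then $R_t$ is odd and $K_t/\sqrt d$-Lipschitz, where $K_t=b^tK$. Set

$$y_t=\max_j\mathbb P(|R_t^j|>\zeta_t/2),\qquad\Lambda_t=(C_1bK_t/\zeta_t)^2,$$

with $C_1$ a large absolute constant. We claim that

$$\max(y_t,\varepsilon)\le x\le\Lambda_t^{-1}\quad\Longrightarrow\quad\max_i\|R_{t+1}^i\|_{L^p}\le\frac{\zeta_{t+1}}{2e}\ \text{ for }\ p=\frac d{\Lambda_tx}. \tag{9}$$

To prove this, let $f:\mathbb R^d\to[0,1]$ be $2/\zeta_t$-Lipschitz, equal to zero at points of norm at most $\zeta_t/2$, and equal to one at points of norm at least $\zeta_t$. Define

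$$\Theta_i=\Big(\sum_j|M_{ij}|^2f(R_t^j)^2\Big)^{1/2}.$$

A row with $|R_t^j|<\zeta_t$ contributes nothing to $R_{t+1}$ in a neighborhood of $G$. The Cauchy–Schwarz inequality therefore gives $\|\nabla R_{t+1}^i\|\le\Theta_iK_t/\sqrt d$ almost everywhere. Moreover,

$$\mathbb E\Theta_i\le b\sqrt{y_t},\qquad \operatorname{Lip}(\Theta_i)\le \frac{2b\varepsilon K_t}{\zeta_t\sqrt d}.$$

Write $p=du$, where $u=1/(\Lambda_tx)\ge1$. By (8) and concentration of $\Theta_i$,

$$\|R_{t+1}^i\|_{L^p}\le CbK_t\Big(\sqrt{ux}+\frac{uxK_t}{\zeta_t}\Big)\le\frac{2C\zeta_t}{C_1}.$$

This proves (9) for large $C_1$.

Take $c_0=(2C_1)^{-4}$, so that $y_0\le x_0:=\Lambda_0^{-2}$, and let $x_{t+1}=x_t^2$. Since $\Lambda_{t+1}=4b^2\Lambda_t\le\Lambda_t^2$, we have $x_t\le\Lambda_t^{-2}$ for all $t$. If $y_t\le x_t$ and $\varepsilon\le x_t$, then (9) and Markov's inequality give

$$y_{t+1}\le\exp(-x_t^{-1/2})\le x_{t+1}.$$

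Let $t$ be the first index with $x_t\le\varepsilon$. Then $y_t\le\varepsilon$ and $t=O(\log\log(1/\varepsilon))$. Thus $\Lambda_t\le\varepsilon^{\gamma-1}$ if $\varepsilon_0$ is small, and we may apply (9) once more with $x=\varepsilon$. It follows that

$$R^\sharp=\sum_{s\le t}\operatorname{cl}_{\zeta_s}(R_s)+R_{t+1}$$

has rows of $L^p$ norm at most $\zeta$ for $p=d\varepsilon^{-\gamma}$. Also $QR^\sharp=QR$, because $QM=Q$.

By (6), the matrix $V=\mathbb E[H+R^\sharp\mid U]$ solves (5). Conditional expectation contracts $L^p$, so $\mathbb P(|V^i|\ge1)\le3^{-p}$. A union bound and Lemma 3.1 finish the proof. ∎

Applied to the least-squares certificate, the theorem already strengthens Proposition 2.1 for incoherent matrices. The constant in the exponent of (2) becomes $\varepsilon^{-\gamma}$, and a bounded number of channels suffices.

**Corollary 3.3.** *Given $\alpha,\gamma\in(0,1)$ and $K,b\ge1$, there are $L_0$ and $\varepsilon_0>0$ such that the following holds. Assume the hypothesis of Proposition 2.1, together with $\|A_S^\dagger A_T\|\le K$, $(1-\bar q)^{-1}\le b$, $\varepsilon\le\varepsilon_0$ and $L\ge L_0$. Then (1) fails with probability at most $N\exp(-d\varepsilon^{-\gamma})$.*

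*Proof.* Take $\phi(x)=x/\mathbb E\chi$ and $V=(A_S^\dagger A_T)^*\phi(G)$. The matrix $A^*(A_S^\dagger)^*\phi(G)$ equals $\phi(G)$ on $S$ and $V$ on $T$, so $QV=B\phi(G)$. Put $r=(1+\alpha)/2$, $H=\operatorname{cl}_r(V)$, $R=V-H$ and $\zeta=(1-r)/3$. Since $\mathbb E\chi\ge\sqrt d/2$, the map $R$ is $2K/\sqrt d$-Lipschitz. Finally, $\mathbb P(R^i\ne0)\le\mathbb P(\alpha\chi>r\,\mathbb E\chi)$, which tends to zero as $d\to\infty$. Theorem 3.2 applies. ∎

## IV. Average Case Analysis

From now on $N\to\infty$. The number of channels is either fixed, in which case $\psi=\psi_d$, or tends to infinity at any rate, in which case $\psi=\psi_\infty$. Our main result is the following.

**Theorem 4.1.** *Suppose that $n/N\to\delta\in(0,1)$, $k/N\to\rho\in(0,1)$ and $\nu\log^2N\to0$.*

*(a) If $\delta>\psi(\rho)$, there is $c>0$ such that the following holds for large $N$. For all but a fraction $\exp(-c\nu^{-1/2})$ of the supports of size $k$, the program (1) fails to recover $X$ with probability at most*

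$$\exp\big(-L\nu^{-2/3}\big).$$

*(b) If $\delta<\psi(\rho)$ and the support is uniformly random, the probability that $X$ is a minimizer of (1) tends to zero.*

We deduce it in Section V from a statement about fixed supports. For $0<\rho<\delta<1$ put

$$q=\frac{1-\delta}{1-\rho},\qquad\sigma^2=\frac{\rho(1-\delta)}{(\delta-\rho)(1-\rho)},\qquad\omega=\frac\rho{1-\rho}=\frac{\sigma^2(1-q)}q. \tag{10}$$

Call a sequence of pairs $(A,S)$ with $n/N\to\delta$ and $k/N\to\rho$ *regular* if $A_S$ is injective, $\|B\|$ is bounded, and

$$\varepsilon+\|B\|_{\max}+\|BB^*-\sigma^2I\|_{\max}\to0.$$

**Theorem 4.2.** *Let $(A,S)$ be regular. If $\delta>\psi(\rho)$, then for every $\gamma\in(0,1)$ and all large $N$, the program (1) fails with probability at most $N\exp(-d\varepsilon^{-\gamma})$. If $\delta<\psi(\rho)$, the probability that $X$ is a minimizer tends to zero.*

Before proving the theorem, we construct the approximate certificate for fixed $d$. A map of $\mathbb R^d$ is called *radial* if it commutes with all orthogonal transformations.

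**Lemma 4.3.** *Let $\rho<\delta$ and $\delta\ne\psi_d(\rho)$. There are $\beta<1$ and a bounded smooth radial map $\eta$ with symmetric Jacobian such that*

$$0\preceq\nabla\eta\preceq\beta I,\qquad\mathbb E\nabla\eta(z)=qI,$$

*and such that $J=\mathbb E\langle z-\eta(z),\eta(z)\rangle$ satisfies*

$$J>\omega\sup|\eta|^2\quad\text{if }\delta>\psi_d(\rho), \tag{11}$$

$$\omega J>\big(\mathbb E|z-\eta(z)|\big)^2\quad\text{if }\delta<\psi_d(\rho). \tag{12}$$

*Proof.* Let $u(\tau)=\mathbb E(\chi-\tau)_+$ and $w(\tau)=\mathbb E\langle z,\operatorname{cl}_\tau(z)\rangle$. The function $u$ decreases, and $w$ increases strictly from $0$ to $d$. The minimizer $\tau_*$ in (3) solves $u(\tau_*)=\omega\tau_*$. Since $\mathbb E(\chi-\tau)_+^2=d-w(\tau)-\tau u(\tau)$, we obtain

$$\psi_d(\rho)=1-(1-\rho)w(\tau_*)/d.$$

Define $\tau_0$ by $w(\tau_0)=qd$. Then $\delta-\psi_d(\rho)$ has the sign of $\tau_*-\tau_0$, which is the sign of $u(\tau_0)-\omega\tau_0$. For $\eta=\operatorname{cl}_{\tau_0}$ we have

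$$J=\tau_0u(\tau_0),\qquad\sup|\eta|=\tau_0,\qquad\mathbb E|z-\eta(z)|=u(\tau_0).$$

So this map satisfies the required one of (11) and (12).

Now take $\tau$ slightly larger than $\tau_0$ and convolve $\operatorname{cl}_\tau$ with a narrow Gaussian kernel. Multiply the result by the number $\beta<1$ that restores $\mathbb E\langle z,\eta(z)\rangle=qd$. The new map is uniformly close to $\operatorname{cl}_{\tau_0}$, so the strict inequality persists. The bounds on $\nabla\eta$ hold because $\operatorname{cl}_\tau$ is the 1-Lipschitz gradient of a convex function. Gaussian integration by parts and radial symmetry give $\mathbb E\nabla\eta(z)=qI$. ∎

For $s>0$ let $\phi(x)=c_sx/\sqrt{|x|^2+s}$, with $c_s$ chosen so that $\mathbb E|\phi(z)|=1$. Then (6) holds, and $\phi(z)\to z/|z|$ in $L^2$ as $s\to0$. Define

$$g=B\phi(G),\qquad h(x)=\eta(x)-qx,\qquad W=\frac{qI-Q}{q(1-q)},\qquad\kappa=\Big(\frac J{\omega\,\mathbb E|\phi(z)|^2}\Big)^{1/2},$$

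and consider the iteration

$$Z_0=\Big(\frac d{\sigma^2\,\mathbb E|\phi(z)|^2}\Big)^{1/2}g,\qquad Z_{t+1}=Wh(Z_t)+\frac\kappa q\,g. \tag{13}$$

Each $Z_t$ is an odd function of $G$. It is $C^{t+1}$-Lipschitz, with $C$ independent of $N$ and $t$. Put

$$V_t=\kappa^{-1}\big[\eta(Z_t)+q(Z_{t+1}-Z_t)\big],\qquad\Upsilon_t=Z_t-\eta(Z_t)+(1-q)(Z_{t+1}-Z_t).$$

Equivalently, $\kappa V_t=qZ_{t+1}+h(Z_t)$ and $\Upsilon_t=(1-q)Z_{t+1}-h(Z_t)$. From $Qg=g$, $QW=-Q/q$ and $(I-Q)W=(I-Q)/(1-q)$ we get the exact identities

$$QV_t=g,\qquad Q\Upsilon_t=\Upsilon_t. \tag{14}$$

Theorem 3.2 requires information about every row, and an average over the rows would not suffice. The next result provides it.

**Proposition 4.4.** *Let $(A,S)$ be regular, fix $d$ and $t$, and put $\lambda=(\beta-q)/(1-q)<1$. For any choice of indices $i=i_N\in T$, the pair $(Z_t^i,Z_{t+1}^i)$ converges in distribution, with all moments, to the same centered Gaussian pair $(z_t,z_{t+1})$. Both members are standard normal, and $z_{t+1}-z_t$ has covariance at most $4\lambda^tI$.*

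*Proof.* See Appendix A. ∎

*Proof of Theorem 4.2.* First let $d$ be fixed and $\delta>\psi_d(\rho)$. By (11) we can choose $s$ and $\zeta>0$ so that $\sup|\eta|/\kappa\le1-3\zeta$. Take $H=\eta(Z_t)/\kappa$ and $R=q(Z_{t+1}-Z_t)/\kappa$. By (14), the first two hypotheses of Theorem 3.2 hold with $K=C^{t+1}$. Proposition 4.4 gives

$$\limsup_N\ \max_i\ \mathbb P(|R^i|>\zeta/4)\le C\exp(-c\lambda^{-t}),$$

with constants independent of $t$. This bound decays doubly exponentially in $t$, whereas $K^{-4}$ decays exponentially. The third hypothesis therefore holds for a large fixed $t$ and all large $N$. Since $\bar q\to q<1$ and $\varepsilon\to0$, Theorem 3.2 applies.

Next let $d$ be fixed and $\delta<\psi_d(\rho)$. If $X$ is a minimizer, take $V$ from Lemma 3.1. Then (14) gives

$$\langle\Upsilon_t,BU\rangle=\langle\Upsilon_t,V\rangle\le\|\Upsilon_t\|_{2,1}. \tag{15}$$

Let $m=N-k$. By the Gaussian Poincaré inequality, the quantities $\langle\Upsilon_t,g\rangle/m$, $\|\Upsilon_t\|_{2,1}/m$ and $\|\Upsilon_t\|_F^2/m$ have variance $O(1/m)$. Also $\langle\Upsilon_t,g\rangle=\langle\Upsilon_t,V_t\rangle$ by (14). By Proposition 4.4, the three quantities converge in probability to

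$$J/\kappa+O(\lambda^{t/2}),\qquad\mathbb E|z-\eta(z)|+O(\lambda^{t/2}),\qquad O(1),$$

with constants independent of $t$ and of $s\le1$. We have $J/\kappa\ge\sqrt{\omega J}$ and $\|BU-g\|_F\le\|B\|\,\|U-\phi(G)\|_F$. Hence, with probability tending to one,

$$\frac{\langle\Upsilon_t,BU\rangle-\|\Upsilon_t\|_{2,1}}m\ge\sqrt{\omega J}-\mathbb E|z-\eta(z)|-C\lambda^{t/2}-C\Big\|\phi(z)-\frac z{|z|}\Big\|_{L^2}.$$

By (12), the right side is positive for small $s$ and large $t$. Thus (15) fails with probability tending to one.

Finally let $L\to\infty$. Note that $\delta-\psi_\infty(\rho)$ has the sign of $1-\sigma^2$. Suppose $\sigma<1$. Replacing $A$ by $(AA^*)^{-1/2}A$ does not change (1), and it gives $(A_S^\dagger A_T)^*=B$. The row norms of $B$ tend uniformly to $\sigma$, so Corollary 3.3 applies.

If $\sigma>1$, then $\|BU\|_F^2$ has mean $(\sigma^2+o(1))m$ and variance at most $2\|B^*B\|_F^2=O(m)$. With probability tending to one, every solution of (5) therefore has $\|V\|_F^2\ge\|BU\|_F^2>m$. By Lemma 3.1, $X$ is then not a minimizer. ∎

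## V. Regularity of Random Supports

It remains to show that incoherence makes almost every support regular.

**Proposition 5.1.** *Suppose that $n/N\to\delta$ and $k/N\to\rho$ with $0<\rho<\delta<1$, and that $\nu\log^2N\to0$. Let $S$ be uniformly random of size $k$. There are $c,C>0$ such that, for large $N$, the following holds with probability at least $1-\exp(-c\nu^{-1/2})$. The matrix $A_S$ is injective, and*

$$\|B\|\le C,\qquad\varepsilon\le\nu^{3/4},\qquad\|B\|_{\max}+\|BB^*-\sigma_N^2I\|_{\max}\le C\nu^{1/4},$$

*where $\sigma_N^2$ is given by (10) with $n/N$ and $k/N$ in place of $\delta$ and $\rho$.*

*Proof.* See Appendix B. ∎

*Proof of Theorem 4.1.* In case (a), (4) gives $\rho<\delta$. For each $N$, consider the supports that satisfy the conclusion of Proposition 5.1, and choose one with the largest failure probability. This sequence is regular. Theorem 4.2 with $\gamma=0.9$ bounds its failure probability by $N\exp(-d\nu^{-0.675})$. Since $\log N=o(\nu^{-1/2})$, this is at most $\exp(-L\nu^{-2/3})$ for large $N$.

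In case (b) with $\rho<\delta$, argue in the same way with the support on which $X$ is most likely to be a minimizer. If $\rho\ge\delta$, use (4) to choose $\rho'<\delta$ with $\psi(\rho')>\delta$. Keep $\lfloor\rho'N\rfloor$ randomly chosen nonzero rows of $X$ and set the others to zero. If $X$ is a minimizer for its measurements, then so is the new signal, because the same subgradient certifies both. This reduces the claim to the previous case. ∎

## VI. Comparison with Earlier Bounds

For a tight frame, $|A_S^\dagger a_\ell|^2=(BB^*)_{\ell\ell}$. By Proposition 5.1, the best value of $\alpha$ in Proposition 2.1 therefore tends to $\sigma$ on typical supports. So in the proportional regime, (2) is informative only when $L$ is at least of order $\log N$. Theorem 4.1 needs no such condition. By (4), a fixed number of channels already comes within $1/d$ of the sampling ratio required with arbitrarily many.

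*1) Deterministic frames.* For the union of the Dirac and Fourier bases, $\delta=1/2$ and $\nu=1/(2\sqrt n)$. Evaluating (3) numerically, the critical value of $k/n$ is about $0.458$ for one complex channel. It tends to $2-\sqrt2\approx0.586$ as $L$ grows. Below the threshold, the failure probability is at most $\exp(-Ln^{1/3})$ outside a fraction $\exp(-cn^{1/4})$ of the supports. The theorem applies equally to a union of a fixed number of mutually unbiased bases, and to equiangular tight frames with $n/N\to\delta\in(0,1)$.

*2) Subsampled unitary matrices.* Let $A$ consist of $n$ random rows of a unitary matrix with entries $O(N^{-1/2})$. Hoeffding's inequality gives $\nu=O(\sqrt{\log N/N})$ with high probability. Thus partial Fourier matrices (over $\mathbb C$) and partial Hadamard and cosine matrices have the threshold (3). The result of [7] for these matrices gives no threshold, but it covers all signals on a random support at once, which ours does not.

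*3) Gaussian matrices.* Here $P$ is a uniformly random projection, and again $\nu=O(\sqrt{\log N/N})$ with high probability. One Gaussian matrix shared by all channels therefore has the threshold function $\psi_d$ of the block-sparse model.

*4) The coherence assumption.* The condition $\nu\log^2N\to0$ cannot be weakened to $\nu=O(1/\log N)$. Let $A$ be block diagonal, with Dirac–Fourier blocks of size $r^2\times2r^2$. Then $\nu=1/(2r)$, and the Dirac comb gives each block a null vector $v$ with $2r$ nonzero entries. Take $r\sim c\log N$ with $2c\log(1/\rho)<1$. With probability tending to one, a random support contains the support of such a $v$. Perturb $X$ by $vx$, where $x$ is a small row vector. For $d=1$ the objective is locally affine in $x$. For $d\ge2$ its derivative at $x=0$ is almost surely nonzero. In both cases recovery fails.

## VII. Conclusion

We determined the average-case threshold of $\ell_{2,1}$-minimization in the proportional regime. It depends only on the sampling ratio and the real dimension of a row, and it is shared by all sufficiently incoherent tight frames. The threshold result is asymptotic and concerns noiseless measurements. It does not cover $n/N\to0$, as for the full Alltop frame, where the bound of [13] remains applicable. The range of coherence between $1/\log^2N$ and $1/\log N$ is also left open.

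## Appendix A. Proof of Proposition 4.4

Call a sequence of pairs $(Q,B)$, of any sizes $T\times T$ and $T\times S$, *admissible* if $Q$ is an orthogonal projection, $QB=B$, $\|B\|$ is bounded, and the entries of

$$Q_0=Q-qI,\qquad B,\qquad\Gamma_0=BB^*-\sigma^2I$$

tend to zero uniformly. Regular sequences give admissible ones. We show that the rows of the iterates have the same limit law for all admissible sequences, and then compute it in one example. Comparison with a rotation-invariant model through graph expansions is the approach of [25]; see also [11], [15]. Here it is carried out for each row, with no rate of decay assumed for the entries.

### A. A Bound for Graph Sums

Consider a connected directed multigraph with a root, with loops allowed. Call it *balanced* if in-degree equals out-degree at every vertex. Give each edge $e=(u,v)$ a matrix $M_e$. The *value at $i$* is the sum of $\prod_eM_e(x_u,x_v)$ over all assignments of indices $x_v$ to the vertices, with the root index fixed at $i$. The next lemma adds a small factor to a norm bound of the kind proved in [18].

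**Lemma A.1.** *Suppose that a balanced graph has $\ell\ge1$ edges and that every non-root vertex has degree at least four. If $\|M_e\|\le K$ and $\|M_e\|_{\max}\le\epsilon$ for all $e$, then its value has modulus at most $\epsilon K^{\ell-1}$.*

*Proof.* Take an Euler circuit $v_0,\dots,v_\ell$ starting and ending at the root. Let $O_r$ be the set of vertices that occur both among $v_0,\dots,v_r$ and among $v_r,\dots,v_\ell$. Let $f_r$ be the product of the first $r$ edge factors, summed over the indices of the visited vertices outside $O_r$. It is a function of the indices in $O_r$. We have $f_0=1$, and $f_\ell$ is the value.

To pass from $f_r$ to $f_{r+1}$, we multiply by $M(x_{v_r},x_{v_{r+1}})$, and we sum over $x_{v_r}$ if $v_r$ does not occur again. The $\ell_2$ norm grows by at most the following factor:

- $\|M\|$, if $v_r$ does not occur again and $v_{r+1}$ is new;
- the largest row norm of $M$, if $v_r$ occurs again and $v_{r+1}$ is new;
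- the largest column norm of $M$, if $v_r$ does not occur again and $v_{r+1}$ is not new;
- $\|M\|_{\max}$, if $v_r$ occurs again and $v_{r+1}$ is not new.

All these factors are at most $K$. Consider the first step at which $v_{r+1}$ is not new. Then $v_r$ is either the root or a vertex of degree at least four visited for the first time. It occurs again, so this step has factor at most $\epsilon$. ∎

### B. Polynomial Iterations

A real-polynomial map $f:(\mathbb K^L)^r\to\mathbb K^L$ is *equivariant* if $f(cx_1,\dots,cx_r)=cf(x_1,\dots,x_r)$ for all $c\in\mathbb K$ with $|c|=1$. Let $G_1=G,G_2,\dots$ be independent copies of $G$. A *polynomial field* is a random matrix obtained from matrices $Bf(G_1,\dots,G_r)$, with $f$ equivariant, by finitely many operations of two kinds: multiplication by $Q$, and row-wise application of an equivariant polynomial to several fields. The recipe does not depend on $N$.

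**Lemma A.2.** *For an admissible sequence, polynomial fields $F_1,\dots,F_r$ and a polynomial $f$, the expectation $\mathbb Ef(F_1^i,\dots,F_r^i)$ converges, uniformly in $i$, to a limit that does not depend on $i$.*

*Proof.* Expanding the recipe gives a fixed linear combination of sums indexed by rooted trees. The inner vertices have indices in $T$ and are joined by $Q$-edges. Each leaf has an index in $S$, is attached by a $B$-edge, and carries a monomial in the Gaussian rows with that index.

Take expectations using the moment–cumulant formula. Distinct Gaussian rows are independent and identically distributed. Each block of leaves in a partition is therefore merged into one vertex, with a constant coefficient.

The resulting graphs can be taken to be balanced. In the complex case, orient an unconjugated factor from parent to child. Orient a conjugated factor from child to parent, and label it with the adjoint matrix. An equivariant monomial has one more unconjugated than conjugated factor, so the inner non-root vertices are balanced. By phase invariance of the Gaussian law, a block of leaves has zero cumulant unless it is balanced. The root is then balanced too. In the real case the same argument shows that all degrees are even, and we orient the edges along an Euler circuit.

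Substitute $Q=qI+Q_0$ and contract the identity edges. We obtain balanced graphs with labels in $\{Q_0,\Gamma_0,B,B^*\}$, in which the $Q_0$-edges connect all $T$-vertices. We prove convergence for all such graphs by induction on the number of edges.

A graph without edges has value one. If there are edges and no non-root vertex has degree two, the value tends to zero by Lemma A.1. Otherwise, sum out a non-root vertex of degree two. For an $S$-vertex this produces $BB^*=\sigma^2I+\Gamma_0$. A $T$-vertex has at least one $Q_0$-edge, so it produces one of

$$Q_0^2=q(1-q)I+(1-2q)Q_0,\qquad Q_0B=(1-q)B,$$

$$Q_0\Gamma_0=(1-q)(\sigma^2I+\Gamma_0)-\sigma^2Q_0,$$

or an adjoint of these. Expand and contract identity edges, deleting identity loops. The new graphs are balanced and have fewer edges. Their $Q_0$-edges still connect the $T$-vertices. Indeed, a removed $T$-vertex either was a leaf of the $Q_0$-graph, or its neighbors are now identified or joined by a $Q_0$-edge. This completes the induction. ∎

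### C. Approximation of the Iterates

**Lemma A.3.** *Fix an admissible sequence. For every $t$, $p\ge2$ and $\epsilon>0$, there is a polynomial field $\tilde Z_t$ with $\limsup_N\max_i\|Z_t^i-\tilde Z_t^i\|_{L^p}\le\epsilon$.*

*Proof.* Assume the statement for all earlier times. The derivative $\nabla Z_t(G)G'$ is a fixed linear combination of chains

$$WD_{t-1}\,WD_{t-2}\cdots WD_r\,BD_{-1}G',\qquad0\le r\le t. \tag{16}$$

Here $D_r$ acts on row $j$ as $\nabla h(Z_r^j)$, and $D_{-1}$ acts on row $j$ as $\nabla\phi(G^j)$. All factors have bounded operator norm.

We first approximate the row blocks $D^j$ of one factor $D$. A bounded continuous function can be approximated by polynomials in the norm $\sup_x|f(x)|e^{-c|x|^2}$, for any $c>0$. This classical fact follows from the Hahn–Banach theorem, since a signed measure with Gaussian decay and vanishing moments is zero. The rows $Z_r^j$ are uniformly subgaussian, being odd and Lipschitz. So for any finite $p'$ there is a matrix polynomial $f$ such that $f(Z_r^j)$ is as close as we wish to $\nabla h(Z_r^j)$ in $L^{p'}$, uniformly in $j$ and $N$.

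By averaging over unimodular scalars, we may assume that $(x,w)\mapsto f(x)w$ is equivariant. By the induction hypothesis and Hölder's inequality, we may then replace $Z_r$ by a polynomial field, for large $N$. Call the resulting operator $\tilde D$. The factor $D_{-1}$ is treated in the same way, without the last replacement.

We now replace the factors in (16) from left to right. Fix a real coordinate of row $i$. Let $y$ be the adjoint of the part of the chain already treated, applied to this coordinate vector, and let $\tilde y$ be its approximation. Then $\|y\|_F$ is bounded. The entries of $\tilde y$ are Gaussian polynomials of degree bounded independently of $N$. By Gaussian hypercontractivity, $\|\tilde y^j\|_{L^{2p}}\le C'\|\tilde y^j\|_{L^2}$, where $C'$ depends only on $p$ and that degree. Minkowski's and Hölder's inequalities give

$$\big\|\,\|D^*y-\tilde D^*\tilde y\|_F\big\|_{L^p}\le C\big\|\,\|y-\tilde y\|_F\big\|_{L^p}+C'\max_j\|D^j-\tilde D^j\|_{L^{2p}}\big(\mathbb E\|\tilde y\|_F^2\big)^{1/2}.$$

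The constant $C$ does not depend on the approximations. Since $\tilde D$ is chosen after $\tilde y$, the second term can be made arbitrarily small. Thus the whole adjoint chain can be approximated to any accuracy, uniformly in $i$.

Take $G'$ to be a Gaussian matrix not used so far. Conditionally on the others, $\langle y-\tilde y,G'\rangle$ is normal with variance $\|y-\tilde y\|_F^2$. We have therefore approximated $\nabla Z_t(G)G'$ by a polynomial field, in $L^p$ and uniformly over the rows.

Insert this field into (7), replacing $(G,G')$ by $(G_\theta,G_\theta')$ and leaving the other Gaussian matrices unchanged. The error grows by at most $\pi/2$. The new integrand is a trigonometric polynomial in $\theta$ of bounded degree. Its integral is a fixed linear combination of finitely many of its values, and so is a polynomial field. ∎

By Lemmas A.2 and A.3, every moment of $(Z_0^i,\dots,Z_t^i)$ converges uniformly in $i$. These vectors are uniformly subgaussian, so they also converge in distribution. Two admissible sequences can be interlaced to form a third. Hence the limit law is the same for all of them.

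### D. Identification of the Limit

Let $Q$ be a uniformly random real projection of rank $\lfloor qm\rfloor$ on $\mathbb R^m$, and let $B=\sigma(qm)^{-1/2}(Q|\cdots|Q)$ with $m$ copies of $Q$. By concentration on the sphere, this sequence is almost surely admissible, over either field. As $Q$ is real, we may regard all iterates as real $m\times d$ matrices. We use the conditioning method of [4], [21].

Put $W_0=\sqrt{q(1-q)}\,W$ and

$$\Xi_{-1}=m^{-1/2}(I|\cdots|I)\phi(G),\qquad\Xi_r=h(Z_r)\ \ (r\ge0),\qquad\Psi_r=W_0\Xi_r.$$

Then

$$g=\sigma\big(\sqrt q\,\Xi_{-1}-\sqrt{1-q}\,\Psi_{-1}\big),\qquad Z_{r+1}=\frac{\Psi_r}{\sqrt{q(1-q)}}+\frac\kappa qg\quad(r\ge0). \tag{17}$$

We claim that, for each $t\ge-1$, the empirical law of the rows of $(\Xi_{-1},\Psi_{-1},\dots,\Psi_t)$ converges in probability, in the quadratic Wasserstein distance, to the law of a nondegenerate centered Gaussian vector $(\xi_{-1},y_{-1},\dots,y_t)$. Write $z_r$ and $\xi_r=h(z_r)$ for the corresponding limits of $Z_r$ and $\Xi_r$. We also claim that:

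- all covariance blocks are multiples of $I$, and $\xi_{-1}$ is independent of the $y_r$;
- $\mathbb E\,y_r\otimes y_s=\mathbb E\,\xi_r\otimes\xi_s$ for $r,s\le t$;
- $z_0,\dots,z_{t+1}$ are standard normal.

The rows of $\Xi_{-1}$ are independent and asymptotically normal, which starts the induction. Suppose that the claims hold before time $t$. Since $\mathbb E\nabla h(z)=0$, Gaussian integration by parts shows that $\xi_r$, for $0\le r\le t$, is uncorrelated with $\xi_{-1}$ and with every $y_s$, $s<t$.

Write $\xi_t=\sum_{r<t}c_r\xi_r+\xi^\perp$, with $\xi^\perp$ uncorrelated with the earlier $\xi_r$. By radial symmetry the $c_r$ are scalars and $\xi^\perp$ has covariance $v^2I$. We have $v>0$. This is clear for $t=-1$. For $t\ge0$, condition on $\xi_{-1}$ and the $y_s$ with $s\le t-2$. These determine the earlier $\xi_r$, while $z_t$ remains a nondegenerate Gaussian and $h$ is not constant.

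Let $\mathcal V$ be the span of the columns of $\Xi_r$ and $\Psi_r$ for $r<t$. Their normalized Gram matrix has an invertible limit. The component $\Xi^\perp$ of $\Xi_t$ orthogonal to $\mathcal V$ therefore equals $\Xi_t-\sum_{r<t}c_r\Xi_r$ up to a Frobenius error $o(\sqrt m)$, in probability.

The space $\mathcal V$ is invariant under $Q$. Given $\Xi_{-1}$ and the earlier $\Psi_r$, the restriction of $Q$ to $\mathcal V^\perp$ is a uniformly random projection of rank $qm+O(1)$. Consequently, in probability,

$$m^{-1}(\Xi^\perp)^*W_0\Xi^\perp\to0,\qquad m^{-1}(\Xi^\perp)^*W_0^2\Xi^\perp\to v^2I.$$

The columns of $W_0\Xi^\perp$ lie in $\mathcal V^\perp$, and their conditional law is invariant under rotations that fix $\mathcal V$ and the columns of $\Xi^\perp$. So $W_0\Xi^\perp$ can be coupled to equal $v\tilde G+o(\sqrt m)$, with $\tilde G$ standard Gaussian and independent of the past. Thus $y_t=\sum_{r<t}c_ry_r+v\tilde z$ with a new standard normal vector $\tilde z$. This gives the convergence and the first two properties.

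By (17), the limit row of $g$ has second moment $\sigma^2\mathbb E|\phi(z)|^2$, so $z_0$ is standard normal. For $t\ge0$, the vector $y_t$ is uncorrelated with $\xi_{-1}$ and $y_{-1}$. We have $\mathbb E|h(z)|^2=\mathbb E|\eta(z)|^2-q^2d$ and $J=qd-\mathbb E|\eta(z)|^2$. Therefore (10) and (17) give

$$\mathbb E|z_{t+1}|^2=\frac{\mathbb E|h(z)|^2+J}{q(1-q)}=d,$$

which completes the induction. Taking expectations of bounded continuous test functions identifies this Gaussian law with the common limit found in Part C.

It remains to bound the differences. Let $\varrho I$ be the cross-covariance of $z_t$ and $z_{t+1}$. Expand $h$ in Hermite polynomials and use $1-\varrho^r\le r(1-\varrho)$. This gives

$$\mathbb E|h(z_{t+1})-h(z_t)|^2\le d^{-1}\,\mathbb E\|\nabla h(z)\|_F^2\ \mathbb E|z_{t+1}-z_t|^2.$$

By Lemma 4.3,

$$\mathbb E\|\nabla h(z)\|_F^2=\mathbb E\|\nabla\eta(z)\|_F^2-q^2d\le(\beta-q)qd.$$

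Together with (17), this yields $\mathbb E|z_{t+2}-z_{t+1}|^2\le\lambda\,\mathbb E|z_{t+1}-z_t|^2$. Since $\mathbb E|z_1-z_0|^2\le4d$, the proposition follows. ∎

## Appendix B. Proof of Proposition 5.1

Reveal the support one index at a time. After $t$ steps, let $S_t$ be the revealed set and $T_t$ its complement. Let $\Pi$, $B$ and $\Gamma=BB^*$ be the corresponding matrices. Put

$$\theta=\theta_t=\frac{n-t}{N-t},\qquad D=\Pi-\theta I,\qquad e_t=\|D\|_{\max},\qquad\epsilon=\nu^{3/4}.$$

For $t\le k$ we have $\theta_t\ge\theta_*$ for a constant $\theta_*>0$. Also $1/N=O(\nu^2)$, because $N^2\nu^2\ge\|P-\frac nNI\|_F^2=n(1-n/N)$.

The next index $s$ is uniform in $T_t$. With $\pi_i=D_{is}/\Pi_{ss}$, taking a Schur complement gives, for $i,j\in T_t\setminus\{s\}$ and $a\in S_t$,

$$\Pi'_{ij}=\Pi_{ij}-\pi_iD_{sj},\qquad B'_{ia}=B_{ia}-\pi_iB_{sa},\qquad B'_{is}=\pi_i,$$

$$\Gamma'_{ij}=\Gamma_{ij}-\pi_i\Gamma_{sj}-\Gamma_{is}\bar\pi_j+\pi_i\bar\pi_j(1+\Gamma_{ss}). \tag{18}$$

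We freeze a tracked quantity when its index $i$ or $j$ is selected. From $\Pi^2=\Pi$ and $\Pi B=0$ we have

$$\|D\|\le1,\qquad D^2=\theta(1-\theta)I+(1-2\theta)D,\qquad DB=-\theta B. \tag{19}$$

As long as $e_t\le\epsilon$, we have $1/\Pi_{ss}=1/\theta+O(e_t)$. In particular, the next step preserves injectivity. The Cauchy–Schwarz inequality then gives, for any vector $w$,

$$\sum_{s\ne i,j}\frac{D_{is}w_s}{\Pi_{ss}}=\frac{(Dw)_i}\theta+O(e_t|w|). \tag{20}$$

We use Freedman's inequality [14]. A real or complex martingale started at zero, with increments at most $a$ and total conditional variance at most $v$, ever exceeds $x$ in modulus with probability at most $4\exp(-cx^2/(v+ax))$. Below, *negligible* means of probability at most $\exp(-c\nu^{-1/2})$. Since $\log N=o(\nu^{-1/2})$, a union of $O(N^2)$ negligible events is negligible.

### A. The Entries of the Projection

Along with $D$ we track $\Phi_i=\sum_{j\ne i}|D_{ij}|^4$. Initially $e_0=\nu$ and $\Phi_i\le\nu^2$. Stop the process when $e_t>\epsilon$ or some $\Phi_i>C_0\nu^2$, where $C_0$ is chosen below. The constants $C$ in this part do not depend on $C_0$.

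We have $\theta_{t+1}-\theta_t=-(1-\theta)/(N-t-1)$. By (18)–(20), the conditional mean increment of $D_{ij}$ is therefore $O(e_t/N)$. The increment is $O(\epsilon^2)$, and its conditional second moment is at most

$$\frac CN\Big(\sqrt{\Phi_i\Phi_j}+\frac1N\Big)\le\frac{CC_0\nu^2}N.$$

For any fixed $c_1>0$, Freedman's inequality shows that all martingale parts stay below $c_1\epsilon$, outside a negligible event. Gronwall's inequality gives $e_t\le e^C(\nu+c_1\epsilon)$, up to and including the stopping time. This is less than $\epsilon$ if $c_1$ is small and $N$ is large.

For $\Phi_i$, let $w_j=|D_{ij}|^2\overline{D_{ij}}$ for $j\ne i$, and let $w_i=0$. Then $|w|\le\epsilon\sqrt{\Phi_i}$ and $(Dw)_i=\Phi_i$. The inequality

$$|x+y|^4\le|x|^4+4|x|^2\operatorname{Re}(\bar xy)+C|x|^2|y|^2+C|y|^4$$

shows that selecting $s\ne i$ increases $\Phi_i$ by at most

$$f_s=-4\operatorname{Re}\big[\pi_i(Dw)_s\big]+C|D_{is}|^2\sum_{j\ne i,s}|D_{sj}|^2|D_{ij}|^2+C|D_{is}|^4.$$

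The last term also absorbs the summand $j=s$ of $(Dw)_s$.

By (19), $(D^2w)_i=(1-2\theta)\Phi_i$. The symmetric matrix with entries $|D_{sj}|^2$ has row sums at most one, and hence norm at most one. Using (20) we find

$$\sum_{s\ne i}f_s\le C\Phi_i+C\epsilon^2\sqrt{\Phi_i}.$$

Moreover, $|f_s|\le C\epsilon|(Dw)_s|+C\epsilon^2|D_{is}|^2$, so

$$\sum_{s\ne i}f_s^2\le C\epsilon^4\Phi_i\le CC_0\nu^5.$$

The martingale formed from the $f_s$ thus has increments $O(\sqrt{C_0}\,\nu^{5/2})$ and total variance $O(C_0\nu^5)$. Outside a negligible event it stays below $\nu^2$. Gronwall's inequality then gives

$$\Phi_i\le e^C\big(2\nu^2+C\sqrt{C_0}\,\nu^{5/2}\big)\le3e^C\nu^2$$

for large $N$. With $C_0=4e^C$, the process is not stopped by time $k$. Hence $A_S$ is injective and $e_t\le\epsilon$ for all $t\le k$. In particular $\varepsilon=e_k\le\nu^{3/4}$.

### B. The Norm of the Inverse

We use the random paving theorem of Bourgain and Tzafriri [5], in the form of [24, Theorem 5].

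**Theorem B.1.** *For each $a\in(0,1)$ there is $r\in(0,1)$ such that the following holds for large $N'$. Let $M$ be an $N'\times N'$ matrix with $\|M\|=1$ and $\|M\|_{\max}\le(\log N')^{-3/2}$. Let $E$ contain each index independently with probability $r$. Then $(\mathbb E\|M_{EE}\|^p)^{1/p}\le a$ for $p=2\lceil\log N'\rceil$.*

Take $a=\theta_*/(2e)$, and split the $k$ steps into a bounded number of batches of size at most $r(N-k)/2$. Condition on the past at the start of a batch, and suppose $e_t\le\epsilon$. Since $1/2\le\|D\|\le1$, the theorem applies to $D/\|D\|$ padded with zeros to dimension

$$N'=\big\lfloor\exp\big((2\epsilon)^{-2/3}\big)\big\rfloor\ge N.$$

By Markov's inequality, the restriction of $D$ to $E\cap T_t$ has norm above $\theta_*/2$ with probability at most $N'^{-2}$. With probability at least $1/2$, this set is at least as large as the batch. Norms of principal submatrices are monotone in the index set. So the batch itself, say $E'$, satisfies $\|D_{E'E'}\|\le\theta_*/2$ except with probability $2N'^{-2}$, which is negligible.

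On this event $\Pi_{E'E'}\succeq(\theta_*/2)I$. This matrix is the Schur complement of $P_{S_tS_t}$ in the principal submatrix indexed by $S_t\cup E'$. By the block inversion formula, if the inverse has norm $x$ before the batch, it has norm at most $x+2(1+x^2)/\theta_*$ afterwards. There are boundedly many batches, so $\|P_{SS}^{-1}\|\le C$. By eigenvalue interlacing the same bound holds at all earlier times. Hence $\|B\|\le C$ throughout.

### C. The Entries of $B$ and $BB^*$

Now stop the process when $e_t>\epsilon$ or $\|B\|$ exceeds the bound just obtained. By Parts A and B, stopping is negligible. With $\delta_N=n/N$, the function

$$v(x)=\frac{x(1-\delta_N)}{(\delta_N-x)(1-x)}\qquad\text{satisfies}\qquad(1-x)v'=2v+(1+v)\frac{1-\delta_N}{\delta_N-x}.$$

At $x=t/N$, the last fraction equals $(1-\theta)/\theta$. Write $v=v(t/N)$ and $\Delta_t=\|\Gamma-vI\|_{\max}$, so that $\Delta_0=0$.

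By (18)–(20), the increments of $B_{ia}$, summed over the choices $s\ne i$, equal $B_{ia}+O(\epsilon)$. The increments of $\Gamma_{ij}$, summed over $s\ne i,j$, equal

$$2\Gamma_{ij}+(1+v)\frac{1-\theta}\theta\,I_{ij}+O(\epsilon+\Delta_t).$$

By the differential equation, the conditional mean increment of $(\Gamma-vI)_{ij}$ is therefore $O((\epsilon+\Delta_t)/N)$.

In (18), each term of an increment of $B_{ia}$ or $\Gamma_{ij}$ is $O(\epsilon)$ times the $s$th entry of a vector of bounded norm. The martingale parts thus have increments $O(\epsilon)$ and total variance $O(\epsilon^2)$. By Freedman's inequality, they all stay below $\nu^{1/4}$ outside a negligible event.

Each column of $B$ has entries $O(\epsilon)$ when it is created. Gronwall's inequality now gives $\|B\|_{\max}+\Delta_k\le C\nu^{1/4}$. Since $v(k/N)=\sigma_N^2$, the proof is complete. ∎
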